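\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\cosupp}{cosupp}
\newcommand{\ot}{\otimes}
\newcommand{\Hc}{\mathcal H^{\square}}
\newcommand{\Bc}{\mathcal B^{\square}}
\newcommand{\Ha}{{}_{\square}\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}

\begin{document}

\title[Universal coacting Hopf algebras of domains]{Every Hopf algebra is the universal coacting Hopf algebra of a domain}
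\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the existence and duality theorems of Agore, Gordienko and Vercruysse for universal (co)acting bi/Hopf algebras. The Manin--Tambara universal coacting bialgebra of a unital associative algebra $A$ turns out to exist only when $A$ is finite dimensional. In contrast, over any field, every Hopf algebra $H$ is the universal coacting Hopf algebra of an infinite dimensional domain. The domain can be chosen finitely generated if and only if $H$ is the Hopf envelope of a finitely generated bialgebra. For any $\Omega$-algebra $A$ and any unital subalgebra $V\subseteq\End_F(A)$, we embed the finite dual of the $V$-universal coacting Hopf algebra, whenever the latter exists, into the $V$-universal acting one and determine the image. The embedding need not be onto: for a finitely generated associative algebra $A$ and $V=\End_F(A)$, duality holds exactly when $A$ is finite dimensional.
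\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantum symmetries of an algebra $A$ are its module and comodule algebra structures over Hopf algebras. All actions factor through one Hopf algebra $\Ha(A)$, which comes from M.\,E.~Sweedler's measuring coalgebra~\cite{Sweedler}. For coactions, Yu.\,I.~Manin~\cite{Manin} and D.~Tambara~\cite{Tambara} constructed a universal bialgebra $\Bc(A)$ and a universal Hopf algebra $\Hc(A)$. Their constructions require either that $A$ be finite dimensional, or that the coactions preserve a grading with finite dimensional components.

A.\,L.~Agore, A.\,S.~Gordienko and J.~Vercruysse~\cite{AGV} placed these objects in one framework by allowing only those (co)actions whose operators lie in a given subalgebra $V\subseteq\End_F(A)$. They proved two main theorems. The first \cite[Theorem~4.10]{AGV} says, for $V$ closed in the finite topology, that the $V$-universal coacting bi/Hopf algebra exists if and only if the operators of all admissible coactions generate a pointwise finite dimensional algebra. The second \cite[Theorem~4.15]{AGV} gives an isomorphism $\Hc(A,V)^\circ\cong\Ha(A,V)$ when $V$ itself is closed and pointwise finite dimensional. Versions for braided monoidal categories followed in \cite{AGVLift, AGVDual}.

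These theorems leave open the classical case, in which $A$ is an infinite dimensional associative algebra and $V=\End_F(A)$. The duality theorem does not apply there, and the existence criterion asks for knowledge of all coactions. To our knowledge it has only been decided in the negative: for the examples in \cite[Section~4.5]{AGV} and, by A.\,S.~Gordienko and A.\,I.~Pekarsky \cite[Theorem~6.1]{GP}, for $F[x]$. Two questions arise. Does the existence of $\Bc(A)$ or $\Hc(A)$ force $A$ to be finite dimensional? Does duality hold as soon as both sides exist, as it does for universal comeasuring algebras \cite[Appendix]{BT}? We answer both.

For bialgebras the answer to the first question is yes (Theorem~\ref{ThBialg}). For Hopf algebras it is no, and the existence of $\Hc(A)$ puts no restriction at all on its structure. Our main result, Theorem~\ref{ThMain}, states that \emph{over any field, every Hopf algebra $H$ is isomorphic to $\Hc(A)$ for a domain $A$ of dimension $\max(\dim H,\aleph_0)$}. It also says that \emph{$A$ can be chosen finitely generated if and only if $H$ is the Hopf envelope of a finitely generated bialgebra}. No assumption on the antipode is made.

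As for the second question, Theorem~\ref{ThDuality} removes both hypotheses on $V$ from the duality theorem. Whenever $\Hc(A,V)$ exists, its finite dual embeds into $\Ha(A,V)$, and we describe the image. For closed $V$ it is the largest Hopf subalgebra acting locally finitely. This embedding is proper for all the domains of Theorem~\ref{ThMain}, so existence does not imply duality. In fact, a finitely generated associative algebra satisfies duality only if it is finite dimensional (Theorem~\ref{ThAffine}). We do not decide whether finite generation can be dropped from this last statement.

Theorem~\ref{ThMain} belongs to a long line of realization results. N.\,L.~Gordeev and V.\,L.~Popov~\cite{GordeevPopov} and J.\,S.~Milne~\cite{Milne} realized linear algebraic groups as automorphism groups of finite dimensional nonassociative algebras. M.~Brannan, D.~Gromada, J.~Matsuda, A.~Skalski and M.~Wasilewski~\cite{BGMSW} realized finite quantum groups as quantum automorphism groups of quantum graphs. We follow the same general plan of describing the given object by tensors and then building the tensors into one structure. The difficulty here is that the only structure available is an associative product, and that an arbitrary coaction on an infinite dimensional algebra is not known in advance to preserve any proper nonzero ideal.

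Section~\ref{SecDuality} contains the results on duality and on bialgebras. They are fairly short deductions from the theory in~\cite{AGV}. In Section~\ref{SecInvariant} we show how to force coactions on a domain $P$ to fix finitely many characters, by passing to a subalgebra of finite codimension. In Section~\ref{SecP} we construct a domain $P$ for which the coactions fixing certain characters are governed by a given bialgebra. The two are combined in Section~\ref{SecMain}.

We close the introduction with our conventions. The base field $F$ is arbitrary. Except for the $\Omega$-algebras of Section~\ref{SecDuality}, algebras are associative and unital, and so are (co)actions on them. \emph{Affine} means finitely generated as an algebra, and domains need not be commutative. We write $S$ for the antipode, $H^\circ$ for the finite dual and $\rho(a)=a_{(0)}\ot a_{(1)}$ for a right coaction. The Hopf envelope $H_l(B)$ of a bialgebra $B$ is its image under the left adjoint to the inclusion of Hopf algebras into bialgebras (see \cite{Takeuchi} and \cite[Section~4.2]{AGV}).

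\section{Existence and duality of universal (co)acting bi/Hopf algebras}\label{SecDuality}

\subsection{Cosupports and universal objects}

An \emph{$\Omega$-algebra} is a vector space $A$ with a family of linear maps between its tensor powers. (Co)actions of bialgebras on $A$ are (co)module structures for which these maps are (co)linear. The \emph{cosupport} of an action of $B$ is the image of $B$ in $\End_F(A)$. The cosupport of a linear map $\rho\colon A\to A\ot Q$ is $\{(\id\ot f)\rho\mid f\in Q^*\}$. A subspace $V\subseteq\End_F(A)$ is \emph{pointwise finite dimensional} if $\dim Va<\infty$ for all $a\in A$. Its closure $\overline V$ in the \emph{finite topology} consists of the operators that agree with some element of $V$ on each finite subset of $A$. If $V$ is a subalgebra, or is pointwise finite dimensional, then so is $\overline V$. We call $V$ \emph{dualizable} if it is closed and pointwise finite dimensional.

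Let $V$ be a unital subalgebra. Among the Hopf algebra actions with cosupport in $V$ there is a terminal one, that of $\Ha(A,V)$ \cite[Section~4.1]{AGV}. If there is an initial Hopf algebra coaction with cosupport in $V$, we denote its Hopf algebra by $\Hc(A,V)$. In that case $\Hc(A,V)^\circ$ acts on $A$, and the action yields a Hopf algebra homomorphism
$$\theta\colon \Hc(A,V)^\circ\to\Ha(A,V).$$
We define ${}_\square\mathcal B(A,V)$ and $\Bc(A,V)$ by the same properties for bialgebras, and we omit $V$ when $V=\End_F(A)$. The following facts are proved in \cite[Theorems~2.11, 3.16, 4.7, 4.14, 4.15 and Section~4.2]{AGV}.

\begin{enumerate}
\item[(A)] The cosupport of any linear map $A\to A\ot Q$ is dualizable.
\item[(B)] If $V$ is a dualizable unital subalgebra, then $\Bc(A,V)$ and $\Hc(A,V)$ exist. Moreover, every comeasuring $A\to A\ot Q$ with cosupport in $V$ factors through the coaction of $\Bc(A,V)$. (For an ordinary algebra $A$, a comeasuring is an algebra homomorphism.)
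\item[(C)] For such $V$ the map $\theta$ and its analogue for bialgebras are isomorphisms.
\end{enumerate}

\subsection{Duality for an arbitrary $V$}

\begin{theorem}\label{ThDuality}
Let $A$ be an $\Omega$-algebra and let $V\subseteq\End_F(A)$ be any unital subalgebra such that $\Hc(A,V)$ exists. Then $\theta$ is injective. Its image is the largest Hopf subalgebra of $\Ha(A,V)$ whose cosupport lies in a dualizable subspace of $V$.

In particular, if $V$ is closed, the image is the largest Hopf subalgebra acting locally finitely on $A$, and $\theta$ is an isomorphism if and only if $A$ is a locally finite $\Ha(A,V)$-module. The same statements hold for bialgebras.
\end{theorem}
\begin{proof}
Put $H=\Hc(A,V)$ and let $V_0\subseteq V$ be the cosupport of its coaction. It is a dualizable unital subalgebra containing the cosupport of every Hopf algebra coaction with cosupport in $V$. Thus $H=\Hc(A,V_0)$, and by~(C) the action of $H^\circ$ is terminal among those with cosupport in $V_0$. The Hopf subalgebra $\theta(H^\circ)$ acts with cosupport in $V_0$. Hence there is a homomorphism $\varkappa\colon\theta(H^\circ)\to H^\circ$ compatible with the actions, and $\varkappa\theta=\id$ by terminality. So $\theta$ is injective and its image has the stated property.

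Let $L$ be any Hopf subalgebra with this property, and let $V_1$ be the closure of its cosupport. Then $V_1$ is a dualizable unital subalgebra of $V$. By~(C) the action of $L$ factors through $\Hc(A,V_1)^\circ$. The coaction of $\Hc(A,V_1)$ has cosupport in $V$, hence in $V_0$. Therefore the cosupport of $L$ lies in $V_0$, and the action of $L$ factors through a homomorphism $L\to H^\circ$. Its composition with $\theta$ is the inclusion of $L$, by the terminality of $\Ha(A,V)$. Thus $L\subseteq\theta(H^\circ)$.

An action is locally finite exactly when its cosupport is pointwise finite dimensional, which gives the assertions for closed $V$. The proof for bialgebras is the same.
\end{proof}

\subsection{Associative algebras}

\begin{theorem}\label{ThBialg}
For an algebra $A$, the bialgebra $\Bc(A)$ exists if and only if $\dim A<\infty$.
\end{theorem}
\begin{proof}
Sufficiency is Tambara's theorem and follows from~(B). Suppose that $\Bc(A)$ exists and $\dim A>1$. Fix $a\in A$ and $\xi,\eta\in A^*$ with $\xi(1)=0$ and $\xi(a)=\eta(1)=1$. For $b\in A$ define $\rho_b\colon A\to A\ot M_2(A\ot A)$ by
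$$\rho_b(c)=\begin{pmatrix}1\ot c\ot1& b\ot(1\ot c-c\ot1)\\0&1\ot1\ot c\end{pmatrix}.$$
This is an algebra homomorphism, since it is conjugate to its diagonal part by the unitriangular matrix with corner $b\ot1\ot1$. Applying $\id\ot\eta\ot\xi$ to the corner shows that $\cosupp\rho_b$ contains the operator $c\mapsto\xi(c)b$.

On the other hand, $\cosupp\rho_b$ lies in the pointwise finite dimensional unital subalgebra $V_b=F\id+\Hom_F(A,F1+Fb)$. An operator belongs to $V_b$ when its composition with the projection $A\to A/(F1+Fb)$ is a multiple of that projection. This can be tested on pairs of elements, so $V_b$ is closed. By~(B), $\rho_b$ factors through a bialgebra coaction, hence through the coaction $\rho$ of $\Bc(A)$. Thus $b\in(\cosupp\rho)a$ for every $b\in A$, and $\dim A<\infty$ by~(A).
\end{proof}

\begin{theorem}\label{ThAffine}
Let $A$ be an affine algebra. Then $\Hc(A)$ exists and $\theta\colon\Hc(A)^\circ\to\Ha(A)$ is an isomorphism if and only if $\dim A<\infty$.
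\end{theorem}
\begin{proof}
Sufficiency follows from (B) and (C). Suppose that $\theta$ is an isomorphism, so that $\Ha(A)$ acts locally finitely. Every derivation of $A$ defines an action of the Hopf algebra $F[X]$ with $X$ primitive, and so lies in the cosupport of the action of $\Ha(A)$. As a derivation is determined by its values on generators, $\dim\Der A<\infty$.

In particular, the center $Z$ has finite codimension in $A$, and $Z$ is affine by the Artin--Tate lemma. The set $\fa=\{z\in Z\mid zA\subseteq Z\}$ is an ideal of $A$ of finite codimension, and it annihilates all commutators. Hence it is a finitely generated module over the largest commutative quotient $\bar A$ of $A$.

If $\dim A=\infty$, this module has a non-maximal associated prime $\mathfrak p$. Then the infinite dimensional domain $Q=\bar A/\mathfrak p$ embeds in $A$ as an $A$-bimodule, so $\Der Q$ embeds in $\Der A$. The fraction field of $Q$ is finitely generated and transcendental over $F$, and therefore has a nonzero derivation. Clearing denominators gives $0\ne d\in\Der Q$. Now $Qd$ is infinite dimensional, a contradiction.
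\end{proof}

\section{Invariant subspaces and extensions of coactions}\label{SecInvariant}

From now on $K$ is an arbitrary Hopf algebra. Subcomodules of a $K$-comodule algebra are called \emph{invariant}. Sums, products and intersections of invariant subspaces are invariant. A character $\chi$ is \emph{fixed} if $\Ker\chi$ is invariant or, equivalently, if $\chi$ is colinear to the trivial comodule $F$. We will often use the identities
\begin{equation}\label{EqAntipode}
\rho(z_{(0)})(1\ot Sz_{(1)})=z\ot1,\qquad z_{(0)}\ot (Sz_{(1)})z_{(2)}=z\ot1.
\end{equation}

\subsection{Invariant subspaces}

The next lemma collects standard manipulations with the antipode. We include the proof because the sides matter when $S$ is not bijective.

\begin{lemma}\label{LemInv}
Let $P$ be a $K$-comodule algebra.
\begin{enumerate}
\item If $Y,Z\subseteq P$ are invariant, then so is $(Y:Z)=\{c\in P\mid cZ\subseteq Y\}$.
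\item If $P$ is a domain and $0\ne c\in P$, then left multiplication by $\rho(c)$ on $P\ot K$ is injective.
\item If $\dim P<\infty$, then the sum $\mathfrak t$ of the images of all right $P$-module homomorphisms $P^*\to P$ is invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $c\in(Y:Z)$ and $z\in Z$ we have $\rho(c)(z\ot1)=\rho(cz_{(0)})(1\ot Sz_{(1)})\in Y\ot K$.

(2) The map $\Phi(a\ot k)=\rho(a)(1\ot k)$ is bijective, with inverse $a\ot k\mapsto a_{(0)}\ot(Sa_{(1)})k$, and $\Phi(ca\ot k)=\rho(c)\Phi(a\ot k)$.

(3) Give $P^*$ the dual comodule structure $\xi_{(0)}(c)\xi_{(1)}=\xi(c_{(0)})Sc_{(1)}$. The right action $(\xi c)(c')=\xi(cc')$ is then a colinear map $P^*\ot P\to P^*$. For a module homomorphism $f\colon P^*\to P$ put $f'(\xi)=\rho(f(\xi_{(0)}))(1\ot S\xi_{(1)})$. By~\eqref{EqAntipode}, $f'(\xi c)=f'(\xi)(c\ot1)$, so $f'$ takes values in $\mathfrak t\ot K$. Hence $\rho(f(\xi))=f'(\xi_{(0)})(1\ot\xi_{(1)})\in\mathfrak t\ot K$.
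\end{proof}

In commutative algebra $\mathfrak t$ is the trace of the canonical module, which is known to detect non-Gorenstein points~\cite{HHS}. We use it to separate characters.

\begin{lemma}\label{LemD}
Let $D=D_1\times\dots\times D_m$, where $D_j=F[y,z]/(y^{j+1},yz,z^2)$. Every Hopf algebra coaction on $D$ fixes all $m$ characters of $D$.
\end{lemma}
\begin{proof}
The radical $\fr_j=yD_j\oplus zD_j$ of $D_j$ is a self-dual module, so $D_j^*$ maps onto $\fr_j^*\cong\fr_j$. It cannot map onto $D_j$: such a map would be bijective, whereas the socle of $D_j^*$ has dimension one and that of $D_j$ has dimension two. Thus $\mathfrak t$ is the radical $\fr$ of $D$, and $\fr$ is invariant. Since $\fr_j^k=0$ exactly when $k>j$, the ideals
$$\fa_k=\fr+(0:\fr^{k+1})=\fr+D_1+\dots+D_k,\qquad 0\leqslant k\leqslant m,$$
are invariant. The kernel of the $j$th character is $(\fa_{j-1}:\fa_j)$.
\end{proof}

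\subsection{Extensions of coactions}

In this subsection $P$ is a domain, $J$ is a proper ideal of $P$, $A=F1+J$, and $\chi$ is the character of $A$ with kernel $J$. We assume the following.

\begin{enumerate}
\item[(E)] There are commuting algebraically independent elements $a,b\in J$ such that $P$ is a free right $F[a,b]$-module. Moreover, $P$ is generated by elements $u$, each of which satisfies $ua=a'u$ for some $a'\in J$ commuting with~$a$.
\end{enumerate}

The following Koszul type argument is modelled on the extension of regular functions across a subset of codimension two.

\begin{lemma}\label{LemH1}
Let $N$ be a left $A$-module. Make $\cN=P\ot N$ an $(A,P)$-bimodule by $c\cdot(\pi\ot n)\cdot\pi'=\pi\pi'\ot cn$.
\begin{enumerate}
\item For each $c\in A$ the map $v\mapsto c\cdot v-v\cdot a$ on $\cN$ is injective.
\item Every derivation $\beta\colon A\to\cN$ is inner.
\end{enumerate}
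\end{lemma}
\begin{proof}
By (E) we may identify $\cN$ with the space $N'[a,b]$ of polynomials with coefficients in a direct sum $N'$ of copies of $N$. The left action is coefficientwise, and $a,b$ act on the right as the variables. Looking at the highest power of $a$ gives~(1).

Put $\partial_c(v)=c\cdot v-v\cdot c$. Division with remainder gives $\cN=N'[b]\oplus\partial_a\cN$. The map $\partial_b$ preserves both summands and is injective on the first. From $ab=ba$ we get $\partial_b\beta(a)=\partial_a\beta(b)$, whence $\beta(a)\in\partial_a\cN$. After subtracting an inner derivation we may assume that $\beta(a)=0$. We show that then $\beta=0$.

Let $c,a'\in A$ satisfy $ca=a'c$ and $\beta(a')=0$. Then $\beta(c)\cdot a=a'\cdot\beta(c)$, so $\beta(c)=0$ by~(1). Consequently $\beta$ vanishes on all elements commuting with $a$, and hence on $ua$ for every generator $u$ from~(E).

For $\pi\in P$ we have $\beta(\pi a)\cdot b=\beta(\pi ab)=\beta(\pi b)\cdot a$. Therefore $\beta(\pi a)=\tilde\beta(\pi)\cdot a$ for a unique $\tilde\beta(\pi)\in\cN$, and $\tilde\beta(1)=0$. Take $u$ and $a'$ as in~(E). From $\beta(\pi a')\cdot a=\beta(\pi aa')=\tilde\beta(\pi)\cdot a'a$ we obtain $\beta(\pi a')=\tilde\beta(\pi)\cdot a'$. Hence
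$$\tilde\beta(\pi u)\cdot a^2=\beta(\pi ua^2)=\beta\bigl((\pi a')(ua)\bigr)=\beta(\pi a')\cdot ua=\tilde\beta(\pi)\cdot ua^2.$$
Thus $\tilde\beta$ is right $P$-linear, and so $\tilde\beta=0$. Finally, $\beta(c)\cdot a=\beta(ca)=0$ for all $c\in A$.
\end{proof}

\begin{proposition}\label{PropExtension}
Every Hopf algebra coaction $\rho\colon A\to A\ot K$ extends uniquely to a coaction on $P$.
\end{proposition}
\begin{proof}
The map $\psi(c)=\chi(c_{(0)})Sc_{(1)}$ is an algebra anti-homomorphism $A\to K$, so $K$ is a left $A$-module by $c\cdot k=k\psi(c)$. We apply Lemma~\ref{LemH1} to this module.

First we claim that
\begin{equation}\label{EqFaithful}
v\in P\ot K\text{ and }v\rho(J)=0\quad\Longrightarrow\quad v=0.
\end{equation}
Indeed, $v\rho(c)=\chi(c)v$ for all $c\in A$. By~\eqref{EqAntipode}, $v(a\ot1)=v(1\ot\psi(a))$, that is, $v\cdot a=a\cdot v$. So $v=0$ by Lemma~\ref{LemH1}(1). With $\Delta\psi$ in place of $\psi$, the same argument proves \eqref{EqFaithful} for $P\ot K\ot K$ and $(\id\ot\Delta)\rho$.

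Fix $\pi\in P$ and define $\delta\colon A\to J$ by $\delta(c)=\pi(c-\chi(c))$. Then $\delta(cc')=\delta(c)c'+\chi(c)\delta(c')$. Put $\beta(c)=\rho(\delta(c_{(0)}))(1\ot Sc_{(1)})$. Using \eqref{EqAntipode} we find
$$\beta(cc')=\beta(c)(c'\ot1)+\beta(c')(1\ot\psi(c)),$$
so $\beta$ is a derivation. By Lemma~\ref{LemH1}(2) there is $v\in P\ot K$ with $\beta(c)=v(c\ot1)-v(1\ot\psi(c))$ for all $c$. It follows that
$$\rho(\delta(c))=\beta(c_{(0)})(1\ot c_{(1)})=v\rho(c)-\chi(c)v.$$
Thus the element $\tilde\rho(\pi):=v$ satisfies
\begin{equation}\label{EqExtension}
\tilde\rho(\pi)\rho(j)=\rho(\pi j)\quad\text{for all }j\in J.
\end{equation}
By \eqref{EqFaithful} this condition determines $\tilde\rho(\pi)$. Hence $\tilde\rho$ is linear, extends $\rho$, and is the only possible extension. It is multiplicative because $\tilde\rho(\pi)\tilde\rho(\pi')\rho(j)=\rho(\pi\pi'j)$. Applying $\tilde\rho\ot\id$ and $\id\ot\Delta$ to \eqref{EqExtension} and using the second form of~\eqref{EqFaithful} gives coassociativity. Applying $\id\ot\varepsilon$ and cancelling $j\ne0$ gives the counit axiom.
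\end{proof}

We also need the following well known fact.

\begin{lemma}\label{LemAffine}
If $P$ is affine and $\dim P/J<\infty$, then $A$ is affine.
\end{lemma}
\begin{proof}
Choose a finite dimensional generating subspace $L\ni1$ of $P$ with $P=L+J$, and put $J_0=J\cap L^2$. Then $L^2\subseteq L+J_0$. So $\sum_{n\geqslant0}LJ_0^n$ is a left ideal containing $1$, and it equals $P$. Hence $J=\sum_{n\geqslant1}LJ_0^n$, and $LJ_0$ generates $A$.
\end{proof}

\section{A domain with prescribed coactions}\label{SecP}

Throughout this section $B$ is a bialgebra, generated as an algebra by a subcoalgebra $C$ containing $1_B$.

\subsection{Recovering a bialgebra from tensors}

The first step is a form of Tannaka--Krein reconstruction that uses only countably many subspaces.

\begin{lemma}\label{LemTensors}
There exist a $B$-comodule $U$ of dimension $2\dim C$, a colinear map $\lambda\colon U\to F$ and subcomodules $Y_n\subseteq U^{\ot n}$, $n\geqslant1$, with the following property. If $U$ is given a $K$-comodule structure for which $\lambda$ is colinear and all $Y_n$ are invariant, then this structure is induced by a unique bialgebra homomorphism $B\to K$.
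\end{lemma}
\begin{proof}
Let $E$ be a trivial $B$-comodule with a linear isomorphism $\iota\colon C\to E$, and let $(e_\alpha)$ be a basis of $E$ indexed by an ordinal. Put $U=C\oplus E$, $\lambda(C)=0$ and $\lambda(e_\alpha)=1$. Consider the following subcomodules of tensor powers of $U$:
\begin{gather*}
C,\quad E,\quad F(1_B+e_0),\quad Z_<=\langle e_\alpha\ot e_\beta\mid\alpha<\beta\rangle_F,\quad Z_==\langle e_\alpha\ot e_\alpha\rangle_F,\\
G=(\iota\ot\id)\Delta(C),\qquad N_k=\Ker(C^{\ot k}\to B)\quad(k\geqslant1),
\end{gather*}
where the last map is multiplication. Tensor each of them on the right with a power of $U$, so that the results lie in pairwise different powers $U^{\ot n}$. Call these $Y_n$, and put $Y_n=0$ for the remaining $n$.

Let $\rho$ be a $K$-comodule structure as in the statement. Applying $\lambda$ to the added factors shows that all the listed subspaces are invariant. Put $E_\alpha=\langle e_\beta\mid\beta\geqslant\alpha\rangle_F$. We have $E_{\alpha+1}=(\lambda\ot\id)(Z_<\cap(E_\alpha\ot E))$, and $E_\alpha=\bigcap_{\beta<\alpha}E_\beta$ at limit ordinals. By induction all $E_\alpha$ are invariant. Hence $\rho(e_\alpha)=e_\alpha\ot g+\sum_{\beta>\alpha}e_\beta\ot k_\beta$ with $g$ group-like. The invariance of $Z_=$ gives $gk_\beta=0$, so $k_\beta=0$. Applying $\lambda$ gives $g=1$. Thus $E$ is a trivial $K$-comodule.

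It follows that $\varepsilon\iota^{-1}\ot\id\colon G\to C$ is a colinear bijection. Its inverse $c\mapsto\iota(c_{(1)})\ot c_{(2)}$ is colinear too. Therefore $\rho(c)=c_{(1)}\ot\varphi(c_{(2)})$ for $c\in C$, where $\varphi=(\varepsilon\ot\id)\rho|_C$. By the comodule axioms $\varphi$ is a coalgebra homomorphism. The invariance of $F(1_B+e_0)$ gives $\varphi(1_B)=1$. Since $N_k$ is invariant and is killed by $\varepsilon^{\ot k}$, the map $c_1\ot\dots\ot c_k\mapsto\varphi(c_1)\cdots\varphi(c_k)$ vanishes on $N_k$. Any relation in $B$ among elements of $C$ can be made homogeneous by inserting factors $1_B$. So $\varphi$ extends to an algebra homomorphism $B\to K$, which is then a bialgebra homomorphism. It is unique because $\rho$ determines it on $C$.
\end{proof}

\subsection{The algebras $T$ and $P$}

Let $W=\bigoplus_{n\geqslant0}W_n$ be the polynomial ring in a central variable $t$ over the tensor algebra of $U$, where $W_1=U\oplus Ft$. Let $T$ be the algebra obtained from $W$ by freely adjoining generators $p,p',q,q',s_1,s_2$ and imposing the relations
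$$pyq=p'yq'\qquad(y\in Y_n,\ n\geqslant1).$$
There are eight \emph{types} $\tau$ of generators. To each we attach a letter, a degree and a polynomial $f_\tau$:
$$\begin{array}{c|cccccccc}
\tau&p&p'&q'&q&U&t&s_1&s_2\\ \hline
\text{letter}&\mathsf p&\mathsf p&\mathsf q&\mathsf q&\mathsf w&\mathsf w&\mathsf s_1&\mathsf s_2\\
\text{degree}&6&7&8&9&10&11&11&11\\
f_\tau&x_7&x_8&x_9&x_{10}&x_{11}&x_{12}&x_7+x_8+x_9&x_7+x_8x_9
\end{array}$$
We identify a type with its pair (letter, degree). Let $\Gamma$ be the monoid generated by these pairs inside the product of the free monoid on the five letters with $(\mathbb Z_+,+)$. We write $|\gamma|$ for the degree of $\gamma\in\Gamma$. Both $\Gamma$ and the free monoid admit total orders that are strictly compatible with multiplication. An algebra graded by either is therefore a domain as soon as products of nonzero homogeneous elements are nonzero. The relations of $T$ are homogeneous, so $T=\bigoplus_{\gamma\in\Gamma}T_\gamma$.

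\begin{lemma}\label{LemT}
The algebra $T$ is a domain containing $W$, and $\{y\in U^{\ot n}\mid pyq=p'yq'\}=Y_n$.
\end{lemma}
\begin{proof}
We use the grading by words alone and write $T_\omega$ for the component of a word $\omega$. The subwords of $\omega$ of the form $\mathsf p\mathsf w^n\mathsf q$ do not overlap. Hence $T_\omega$ is a tensor product with one factor
$$\bigl(\langle p,p'\rangle_F\ot W_n\ot\langle q,q'\rangle_F\bigr)\big/\{p\ot y\ot q-p'\ot y\ot q'\mid y\in Y_n\}$$
for each such subword (here $Y_0=0$), one factor $W_n$ for each remaining maximal run $\mathsf w^n$, and the span of the corresponding generators for each remaining letter. This proves all assertions except that $T$ is a domain.

Consider nonzero elements of $T_{\omega\mathsf w^i}=T_\omega\ot W_i$ and $T_{\mathsf w^j\omega'}=W_j\ot T_{\omega'}$, where $\omega$ does not end and $\omega'$ does not begin with $\mathsf w$. Unless $\omega$ ends with $\mathsf p$ and $\omega'$ begins with $\mathsf q$, their product lies in $T_\omega\ot W_{i+j}\ot T_{\omega'}$. It is nonzero because $W$ is a domain. In the exceptional case, expanding in bases of the outer tensor factors reduces the claim to a product $(pf+p'f')(gq+g'q')$ with $f,f'\in W_i$ and $g,g'\in W_j$. If it vanishes, then $fg'=f'g=0$ and $fg=-f'g'$. If $f$ or $f'$ is nonzero, these equations force $g=g'=0$.
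\end{proof}

Put $\cO=F[x_1,x_2,\dots]$, $\cO_n=F[x_1,\dots,x_{n+12}]$ and $R=\cO_0$. For $\gamma\in\Gamma$ of degree $n$ define an injective endomorphism $\sigma_\gamma$ of $\cO$ by $\sigma_\gamma(x_i)=x_{n+i}$ for $i\geqslant2$ and
$$\sigma_\gamma(x_1)=\begin{cases}
x_{n-4}+x_{n-3}+x_{n-2}&\text{if the word of }\gamma\text{ ends with }\mathsf s_1,\\
x_{n-4}+x_{n-3}x_{n-2}&\text{if the word of }\gamma\text{ ends with }\mathsf s_2,\\
x_{n+1}&\text{otherwise.}
\end{cases}$$
If $\gamma\ne1$, then $\sigma_\gamma(\cO)$ involves neither $x_1$ nor $x_2$. Consequently $\sigma_\gamma\sigma_{\gamma'}=\sigma_{\gamma\gamma'}$, and the formula
$$(fv)(f'v')=f\sigma_\gamma(f')\,vv'\qquad(f,f'\in\cO,\ v\in T_\gamma,\ v'\in T)$$
defines an associative product on $\cO\ot T$. This $\Gamma$-graded algebra is a domain, because $\cO\ot T$ with its usual product is a domain and all $\sigma_\gamma$ are injective. We define $P$ to be the subalgebra
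$$P=\bigoplus_{\gamma\in\Gamma}P_\gamma,\qquad P_\gamma=\cO_{|\gamma|}\ot T_\gamma.$$
The bialgebra $B$ coacts on $P$ by extending its coaction on $U$, with $\cO$ and the other generators coinvariant.

Put $P_n=\bigoplus_{|\gamma|=n}P_\gamma$ and $I=\bigoplus_{n>0}P_n$, so that $P/I=R$. We record two properties.

\begin{enumerate}
\item[(P1)] We have $P_\tau=RT_\tau R$ for each type $\tau$, and $P$ is generated by $R$ and the spaces $T_\tau$. Moreover, $I^2=\bigoplus_{n\geqslant12}P_n$, so $M:=I/I^2$ is identified with $\bigoplus_\tau P_\tau$.
\item[(P2)] An element $v\in P_\gamma\ot K$ with $v\ne0$ satisfies $vx_1=f_\tau v$ if and only if $\gamma=\tau$.
\end{enumerate}

Property (P1) holds because the degrees of the types lie between $6$ and $11$, and $\cO_{|\gamma|}\sigma_\gamma(\cO_n)=\cO_{|\gamma|+n}$. For (P2), note that $vx_1=\sigma_\gamma(x_1)v$ and $\sigma_\tau(x_1)=f_\tau$. The polynomials $x_1$ and $f_\tau$ are pairwise distinct, and $\sigma_\gamma(x_1)\notin R$ when $|\gamma|\geqslant12$.

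For $\xi\in F^{12}$ let $\chi_\xi$ be the character of $P$ that kills $I$ and evaluates $R$ at $\xi$. Put $\fm_\xi=\Ker\chi_\xi$. Let $\chi_*$ be the character that sends all $x_i$ to $0$, sends $p,p',q,q',t,s_1,s_2$ to $1$, and equals $\lambda$ on $U$. The \emph{marked characters} are $\chi_*$ and those $\chi_\xi$ for which all coordinates of $\xi$ lie in $\{0,1,2,3\}\subseteq F$.

\subsection{Coactions on $P$}

In this subsection $\rho\colon P\to P\ot K$ is a Hopf algebra coaction that fixes all marked characters.

\begin{lemma}\label{LemI}
The ideal $I$ is invariant, and each $P_\tau$ is a subcomodule of $M$.
\end{lemma}
\begin{proof}
Let $\xi=(1,0,\dots,0)$. For $u\in T_\tau$ we have $u=f_\tau u-u(x_1-1)\in\fm_\xi u+u\fm_\xi$. Hence $I\subseteq\fm_\xi^k$ for all $k$. Since $R$ is a polynomial ring, $I=\bigcap_k\fm_\xi^k$, which is invariant.

If $\chi_\xi$ and $\chi_{\xi'}$ are marked, then $M(\xi,\xi')=\bigcap_k(\fm_\xi^kM+M\fm_{\xi'}^k)$ is a subcomodule of $M$. It is the direct sum of its components in the $P_\tau$. Let $\mathfrak b_\tau$ be the ideal of $\cO_{|\tau|}$ generated by all $x_i-\xi_i$ and $\sigma_\tau(x_i)-\xi'_i$ with $i\leqslant12$. The component in $P_\tau$ equals $P_\tau$ if $\mathfrak b_\tau$ is the unit ideal. Otherwise it is $0$ by Krull's intersection theorem.

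Let $\tau\ne\tau'$. The polynomials $f_\tau$ and $f_{\tau'}$ are distinct and have degree at most one in each variable, so they differ at some $\xi\in\{0,1\}^{12}$. Let $\xi'_i$ be the value of $\sigma_{\tau'}(x_i)$ at $(\xi,0,0,\dots)$. Then $\chi_{\xi'}$ is marked and $\mathfrak b_{\tau'}$ is proper, while $\mathfrak b_\tau$ contains $f_\tau(\xi)-f_{\tau'}(\xi)\ne0$. So $M(\xi,\xi')$ contains $P_\tau$ and has zero component in $P_{\tau'}$. Intersecting these subcomodules over all $\tau'\ne\tau$ gives $P_\tau$.
\end{proof}

\begin{lemma}\label{LemR}
The induced coaction $\bar\rho$ on $R=P/I$ is trivial.
\end{lemma}
\begin{proof}
We view $\cO\ot K$ as the ring of polynomials over $K$ in central variables. Write $g\sim g'$ if $g$ and $g'$ are conjugate in some power series ring $K[[x_1,\dots,x_n]]$. This relation is preserved when the variables are replaced by polynomials over $F$ without constant term. A polynomial over $F$ is conjugate only to itself.

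Let $u$ be one of $p,p',q,q',t,s_1,s_2$ and let $\tau$ be its type. In $M\ot K$ we have $\rho(u)=gu$ with $g\in\cO_{|\tau|}\ot K$. The constant term of $g$ is group-like, since $u$ spans the one-dimensional comodule $P_\tau/(\fm_0P_\tau+P_\tau\fm_0)$. So $g$ is an invertible power series. If both $r$ and $\sigma_\tau(r)$ lie in $R$, then applying $\rho$ to $ur=\sigma_\tau(r)u$ gives
\begin{equation}\label{EqConj}
\bar\rho(\sigma_\tau(r))\sim\sigma_\tau(\bar\rho(r)).
\end{equation}

Put $\eta=\bar\rho(x_1)\in K[x_1,\dots,x_{12}]$. It has no constant term, as $\chi_0$ is fixed. Write $\eta(X,0,\dots,0)=X\zeta(X)$. For $u=t$ and $r=x_1$, relation \eqref{EqConj} reads $\bar\rho(x_{12})\sim\eta(x_{12},\dots,x_{23})$. Setting $x_{13}=\dots=x_{23}=0$ does not change the left hand side. Thus $\eta(x_{12},\dots,x_{23})\sim x_{12}\zeta(x_{12})$. Setting $x_1=\dots=x_{11}=0$ and renaming the other variables, we get $\eta\sim x_1\zeta(x_1)$. Now \eqref{EqConj} shows, for each of the seven types considered, that
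$$\bar\rho(f_\tau)=f_\tau\alpha_\tau\quad\text{for a power series }\alpha_\tau\sim\zeta(f_\tau).$$
Since $\bar\rho$ is an algebra homomorphism,
\begin{align}
x_7\alpha_p+x_8\alpha_{p'}+x_9\alpha_{q'}&=(x_7+x_8+x_9)\alpha_{s_1},\label{EqSum}\\
x_7\alpha_p+x_8x_9\alpha_{p'}\alpha_{q'}&=(x_7+x_8x_9)\alpha_{s_2}.\label{EqProd}
\end{align}
Comparing linear terms in \eqref{EqSum} and \eqref{EqProd}, we see that $\alpha_p$, $\alpha_{p'}$, $\alpha_{q'}$ and $\alpha_{s_2}$ have the same constant term $k$. It is group-like, because $\bar\rho(x_7)\equiv x_7\ot k$ modulo $\fm_0^2\ot K$. Setting $x_7=0$ in \eqref{EqProd} and cancelling $x_8x_9$ gives
$$\alpha_{p'}\alpha_{q'}=\alpha_{s_2}\quad\text{for }x_7=0.$$
Hence $k^2=k$, so $k=1$ and $\zeta(0)=1$. If we also set $x_9=0$, then $\alpha_{q'}$ and $\alpha_{s_2}$ become conjugates of $\zeta(0)=1$. Therefore $\alpha_{p'}$ becomes $1$, that is, $\zeta(x_8)\sim1$. Thus $\zeta=1$ and $\bar\rho(x_1)=x_1$.

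Finally, use \eqref{EqConj} with $u=p$ and $u=p'$. It shows that $x_i$ is $\bar\rho$-coinvariant if and only if $x_{i+6}$ is (for $i\leqslant6$), and if and only if $x_{i+7}$ is (for $i\leqslant5$). These equivalences connect $x_1$ to all twelve variables.
\end{proof}

\begin{lemma}\label{LemGraded}
The elements of $R\subseteq P$ are coinvariant, and each $P_\tau\subseteq P$ is invariant.
\end{lemma}
\begin{proof}
We first conjugate $\rho$ to a graded coaction, and then show that the conjugating element is $1$.

For $n>0$, every derivation $\delta\colon R\to P_n\ot K$ is inner. Indeed, we may assume that $\delta$ takes values in one $P_\gamma\ot K$, which is a free $\cO_n$-module. For all $r\in R$,
$$(x_2-x_{n+2})\delta(r)=(r-\sigma_\gamma(r))\delta(x_2).$$
Taking $r=x_3$ shows that $\delta(x_2)=(x_2-x_{n+2})v$ for some $v$, and then $\delta(r)=rv-vr$ for all $r$. Note also that no nonzero element of $P_n\ot K$ commutes with $x_2$.

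We work in the completion $\prod_{n\geqslant0}(P_n\ot K)$. By Lemma~\ref{LemR}, $\rho(r)\equiv r$ modulo positive degrees for $r\in R$. Suppose that a conjugate of $\rho|_R$ agrees with the inclusion of $R$ in degrees below $n$. Then its component of degree $n$ is a derivation $r\mapsto rv-vr$, and a further conjugation by $1+v$ removes it. In the limit we obtain $w=1+\sum_{n>0}w_n$, with $w_n\in P_n\ot K$, such that
\begin{equation}\label{Eqw}
w\rho(r)=rw\quad\text{for all }r\in R.
\end{equation}

We claim that $w\in P\ot K$. Write $\rho(x_2)=x_2+r_1+\dots+r_\ell$ with $r_j\in P_j\ot K$ and $\ell\geqslant1$. For $n>\ell$, equation \eqref{Eqw} gives
$$(x_2-x_{n+2})w_n=\sum_{j=1}^\ell w_{n-j}r_j.$$
Right multiplication of $w_{n-j}$ by $r_j$ does not raise the degree in $x_2$, because $\sigma_\gamma(\cO)$ does not involve $x_2$ for $\gamma\ne1$. Hence $\deg_{x_2}w_n\leqslant\max_j\deg_{x_2}w_{n-j}-1$, where $\deg 0=-\infty$. The maximum over $\ell$ consecutive indices thus drops by at least one every $\ell$ steps. So $w_n=0$ for large $n$.

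Put $\rho_0(c)=w\rho(c)w^{-1}$ for $c\in P$. This is an algebra homomorphism into the completion, and it is the identity on $R$. By (P2) it maps $P_\tau$ into $P_\tau\ot K$. By (P1) it then maps $P_n$ into $P_n\ot K$. For $c\in P_n$ the element $\rho(c)=w^{-1}\rho_0(c)w$ equals $\rho_0(c)$ plus terms of higher degree. Therefore $\rho_0$ is the graded map associated with $\rho$, and so is itself a coaction on $P$.

Let $\rho^{(2)}=(\rho\ot\id)\rho=(\id\ot\Delta)\rho$. Apply $\id\ot\Delta$ and $\rho\ot\id$ to~\eqref{Eqw}. We find that both $(\id\ot\Delta)(w)$ and $(w\ot1)(\rho\ot\id)(w)$ are solutions $w'$ of $w'\rho^{(2)}(r)=rw'$, $r\in R$, whose component of degree zero is $1$. The lowest component of their difference commutes with $x_2$, so the two are equal. Since $w\rho(c)=\rho_0(c)w$, this means that
\begin{equation}\label{EqCocycle}
(\id\ot\Delta)(w)=(\rho_0\ot\id)(w)\,(w\ot1).
\end{equation}
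Let $w_m=\sum_ic_i\ot k_i$ be the highest nonzero component of $w$, with $c_i\ne0$ and the $k_i$ linearly independent. The component of degree $2m$ on the right hand side of \eqref{EqCocycle} is $\sum_i\rho_0(c_i)w_m\ot k_i$. It is nonzero by Lemma~\ref{LemInv}(2). The left hand side has degree at most $m$. Thus $m=0$, $w=1$ and $\rho=\rho_0$.
\end{proof}

\begin{theorem}\label{ThP}
Every Hopf algebra coaction $\rho\colon P\to P\ot K$ fixing the marked characters is induced from the coaction of $B$ by a unique bialgebra homomorphism $B\to K$.
\end{theorem}
\begin{proof}
Let $u$ be one of $p,p',q,q',t,s_1,s_2$. By Lemma~\ref{LemGraded}, $\rho(u)=\sum_\mu x^\mu u\ot g_\mu$, where $x^\mu$ runs over monomials in the variables $x_i$. Coassociativity gives
$$\sum_\mu x^\mu\ot\Delta g_\mu=\sum_{\mu,\nu}x^{\mu+\nu}\ot g_\nu\ot g_\mu.$$
Comparing leading monomials shows that only $\mu=0$ occurs. Since $\chi_*$ is fixed and $\chi_*(u)=1$, we get $\rho(u)=u\ot1$.

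For $u\in U$ write $\rho(u)=\sum_ih_iu_i\ot k_i$, with $h_i\in\cO_{10}$ and the $u_i\ot k_i\in U\ot K$ linearly independent. As $t$ is coinvariant and $tu=ut$, we have $\sigma_t(h_i)=h_i$. But $\sigma_t$ shifts all indices by $11$, so each $h_i$ is constant. Thus $U$ is invariant.

The map $\lambda=\chi_*|_U$ is colinear. By Lemma~\ref{LemT}, $Y_n$ is the kernel of the colinear map $y\mapsto pyq-p'yq'$ on $U^{\ot n}$, and so it is invariant. Lemma~\ref{LemTensors} now provides a unique homomorphism $B\to K$ inducing $\rho$ on $U$. It induces $\rho$ on all of $P$, because the other generators are coinvariant for both coactions.
\end{proof}

\section{Universal coacting Hopf algebras of domains}\label{SecMain}

\subsection{The realization theorem}

\begin{theorem}\label{ThMain}
Let $H$ be any Hopf algebra over any field $F$.
\begin{enumerate}
\item There is a domain $A$ of dimension $\max(\dim H,\aleph_0)$ such that $\Hc(A)$ exists and is isomorphic to $H$, while $\theta\colon\Hc(A)^\circ\to\Ha(A)$ is not surjective.
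\item There is an affine algebra $A$ with $\Hc(A)\cong H$ if and only if $H$ is the Hopf envelope of an affine bialgebra. In this case $A$ can be chosen to be an infinite dimensional affine domain for which $\theta$ is not surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B$ be a bialgebra with $H_l(B)\cong H$, generated by a subcoalgebra $C\ni1_B$. For (1) we take $B=C=H$. For the ``if'' part of (2) we take $B$ affine and $C$ finite dimensional. Let $P$ be the domain of Section~\ref{SecP}.

Number the marked characters from $1$ to $m$, and lift the $j$th one to a surjection from $P$ onto the algebra $D_j$ of Lemma~\ref{LemD} as follows. For $\chi_\xi$, change the values on $x_1$ and $x_2$ to $\xi_1+y$ and $\xi_2+z$. For $\chi_*$, change the values on $s_1$ and $s_2$ to $1+y$ and $1+z$. These maps are $B$-colinear for the trivial coaction on $D_j$. Their kernels contain powers of distinct maximal ideals and so are pairwise comaximal. We obtain a colinear surjection $P\to D=D_1\times\dots\times D_m$. Let $J$ be its kernel and put
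$$A=F1+J.$$
Then $A$ is a domain and a $B$-comodule algebra, and $\dim A=\max(\dim C,\aleph_0)$. If $\dim C<\infty$, then $A$ is affine by (P1) and Lemma~\ref{LemAffine}.

We check condition (E). Since $\dim D<\infty$, there is a nonconstant $h\in F[X]$ such that $h(x_1)$, $h(x_2)$ and all $h(f_\tau)$ lie in $J$. Put $a=h(x_1)$ and $b=h(x_2)$. For every $\gamma$, the elements $\sigma_\gamma(x_1)$ and $\sigma_\gamma(x_2)$ belong to a system of free generators of the polynomial ring $\cO_{|\gamma|}$. Hence each $P_\gamma$ is a free right $F[a,b]$-module. Moreover, $x_ia=ax_i$ for $i\leqslant12$, and $ua=h(f_\tau)u$ for $u\in T_\tau$. So (E) holds.

Now let $\rho\colon A\to A\ot K$ be any Hopf algebra coaction. By Proposition~\ref{PropExtension} it extends to $P$. Since $\dim D>1$, we have $J=(A:P)$, so $J$ is invariant by Lemma~\ref{LemInv}(1). By Lemma~\ref{LemD}, applied to $D=P/J$, all marked characters are fixed. By Theorem~\ref{ThP}, $\rho$ is induced by a bialgebra homomorphism $B\to K$. This homomorphism is unique: two homomorphisms that induce the same coaction on $A$ induce the same coaction on $P$, by Proposition~\ref{PropExtension}. Bialgebra homomorphisms $B\to K$ correspond bijectively to Hopf algebra homomorphisms $H_l(B)\to K$. Hence the coaction of $H_l(B)$ on $A$ is initial, and $\Hc(A)\cong H$.

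The $n$th power of the inner derivation $[a,-]$ of $A$ sends $at\in J$ to $(h(x_1)-h(x_{12}))^nat$. These elements are linearly independent. So $\Ha(A)$ does not act locally finitely, and $\theta$ is not surjective by Theorem~\ref{ThDuality}.

It remains to prove the ``only if'' part of (2). Let $A$ be affine, with universal coaction $\rho\colon A\to A\ot H$. Choose a finite dimensional subcomodule generating $A$. Its matrix coefficients generate an affine subbialgebra $B\subseteq H$, and $\rho(A)\subseteq A\ot B$. Let $\iota\colon B\to H_l(B)$ be the canonical map, and let $\varphi\colon H_l(B)\to H$ be induced by the inclusion. The universal property of $\rho$ gives $\varphi'\colon H\to H_l(B)$ with $(\id\ot\varphi')\rho=(\id\ot\iota)\rho$, whence $\varphi'|_B=\iota$. Then $\varphi'\varphi\iota=\iota$ and $(\id\ot\varphi\varphi')\rho=\rho$. By the two universal properties, $\varphi$ and $\varphi'$ are mutually inverse.
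\end{proof}

\subsection{Examples of algebras for which duality fails}

Every Hopf algebra is its own Hopf envelope, so Theorem~\ref{ThMain}(2) applies to all affine Hopf algebras.

\begin{examples}
\begin{enumerate}
\item Taking $H=F$, we obtain over every field an infinite dimensional affine domain on which all Hopf algebra coactions are trivial. In particular, it has no nontrivial group gradings and no nontrivial actions of finite dimensional Hopf algebras. By Theorem~\ref{ThBialg} it has no universal coacting bialgebra.
\item Let $H$ be finite dimensional, and let $A$ be the affine domain constructed above. Then $\Hc(A)^\circ\cong H^*$, whereas $\Ha(A)$ is infinite dimensional, since it does not act locally finitely. The two sides of the duality are therefore not isomorphic even as vector spaces.
\item For every finitely generated group $G$ there is an affine domain with a $G$-grading from which all its Hopf algebra coactions are induced. Likewise, the coordinate algebra of every affine group scheme of finite type is the universal coacting Hopf algebra of an affine domain. Duality fails in all these cases.
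\end{enumerate}
\end{examples}

\end{document}
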